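\documentclass{amsart}
\usepackage[left=2cm, right=2cm]{geometry}
\usepackage{amsfonts, amsthm, amssymb, mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\paragraph{\textbf{#1}}}
\newcommand{\demph}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
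\newcommand{\U}{\mathcal{U}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\AH}{\mathbb{A}^{\circ}_{H}}
\newcommand{\cc}{\mathfrak{c}}

\title[Lawvere's first problem for spaces]{Lawvere's first problem for spaces:\\ exactly five connected locally compact metrizable spaces have set many quotient topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the connected, locally compact, metrizable spaces whose sheaf topos has only a set of quotient topoi. There are exactly five: the point, the three intervals, and the circle. For every other such space there are proper class many quotient topoi, and the topos of actions of any monoid is a subtopos of one of them. The bound for the circle comes from the geometry of its non-Hausdorff \'etale spaces. The large families come from rigid sheaves, which are constructed on a tripod with one end point removed, and on every space of the above kind that is not locally connected.
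\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para{Quotient topoi and their number}
A quotient topos of a Grothendieck topos $\E$ is a geometric morphism out of $\E$ whose inverse image functor is fully faithful. The subtopoi of $\E$ always form a set. In the first of his open problems in topos theory, Lawvere asks about the other side:
\begin{quote}
But how many are those morphisms that, by analogy with the topological special case, are called ``connected surjective''? \cite{Law09}
\end{quote}
Special kinds of quotients are described in \cite{Ros82,EBV02,Hor24}. In particular, a Boolean Grothendieck topos has only a set of quotients \cite{Hor24}. So does the topos $\PSh(\N)$ of sets with an endomorphism, whose quotients were classified by Hora and Kamio \cite{HK24}. Kamio and Hora \cite{KH24} then showed that a proper class can occur. One of their examples is $\PSh(H_\omega)$, where $H_\omega$ is the free monoid on $\aleph_0$ generators.

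\para{The problem for spaces}
Once both answers are known to occur, the problem is to find the dividing line. The first topoi to examine are the topoi $\Sh(M)$ of sheaves on a space. Every topos with enough points is a quotient of some $\Sh(M)$ \cite{BM99}, so \cite{KH24} implies that some space has proper class many quotient topoi. That argument says nothing about a given space, such as the real line, a manifold, or a continuum.

\para{Contribution}
Theorem \ref{MainTheorem} finds the dividing line for all connected, locally compact, metrizable spaces $M$.
\begin{itemize}
\item If $M$ is a point, $[0,1]$, $[0,1)$, $(0,1)$, or the circle $\Circ$, then $\Sh(M)$ has at most $2^{2^{\cc}}$ quotient topoi, where $\cc=2^{\aleph_0}$.
\item Otherwise $\Sh(M)$ has proper class many quotient topoi. Moreover, for every monoid $H$, of any cardinality, $\PSh(H)$ is a subtopos of a quotient of $\Sh(M)$.
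\end{itemize}
Thus the phenomenon discovered in \cite{KH24} is the rule among these spaces, and it already occurs for the letter Y. The theorem characterizes the arc and the circle among nondegenerate metrizable continua. Corollary \ref{CorollaryCW} settles the problem for all CW complexes and paracompact manifolds. All proofs are in ZFC.

\para{Overview}
The two halves of the proof are independent.
\begin{description}
\item[Set many] Section \ref{SectionCircle} treats the circle. A quotient puts a second, coarser topology on the \'etale space of each of its objects. We show that this topology has a base of sets of size at most $\cc$. A configuration of four local sections, which we call a \demph{bubble}, forces closed subsets of the circle to be closed in the coarser topology. In the absence of bubbles, an \'etale space consists of a small core with branches that the quotient can detect.
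\item[Proper class many] Sections \ref{SectionRigidity}--\ref{SectionSheaves} construct connected geometric morphisms to a presheaf topos $\AH$ that contains $\PSh(H)$.
\end{description}
The second half follows the plan of \cite{KH24}, which is to find an object whose finite powers admit only the obvious morphisms into the objects built from it. Section \ref{SectionRigidity} adapts their formalism from sets to free $H$-sets. They obtain rigidity from pairing functions and a rigid relation. Here it comes from a transfinite diagonalization, in the tradition of the constructions of rigid spaces \cite{dG59}. The use of cardinals with $\kappa^{\aleph_0}=2^\kappa$ for such a purpose is borrowed from abelian group theory \cite{She75}.

\section{Preliminaries on quotient topoi}

All topoi are Grothendieck topoi, and connected spaces are non-empty.

\begin{definition}
A \demph{prequotient} \cite{HK24} of a topos $\E$ is a replete full subcategory closed under finite limits and small colimits. A \demph{quotient topos} of $\E$ is a prequotient that has a small generating set. A \demph{subquotient} of $\E$ is a topos equivalent to a subtopos of a quotient topos of $\E$.
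\end{definition}

By Giraud's theorem and the adjoint functor theorem, quotient topoi in this sense are exactly the essential images of fully faithful inverse image functors. They therefore correspond to the equivalence classes of connected geometric morphisms counted in \cite{KH24}. Subspaces induce subtopoi of sheaf topoi, and full subcategories induce subtopoi of presheaf topoi \cite[A4.2]{Joh02}.

\begin{lemma}\label{LemmaSubtopos}
Let $j\colon \E'\to\E$ be a subtopos and $\F$ a quotient topos of $\E'$. Then $\widetilde{\F}=\{X\in\E\mid j^*X\in\F\}$ is a quotient topos of $\E$, the topos $\F$ is a subtopos of $\widetilde\F$, and the assignment $\F\mapsto\widetilde\F$ is injective.
\end{lemma}
\begin{proof}
Since $j^*$ preserves finite limits and colimits, $\widetilde\F$ is a prequotient. The inverse image of an accessible, accessibly embedded subcategory under an accessible functor is accessible \cite[Remark 2.50]{AR94}, so $\widetilde\F$ has a generating set. As $j^*j_*\cong\mathrm{id}$, the adjunction $j^*\dashv j_*$ restricts to a geometric embedding $\F\to\widetilde\F$. In particular, $\F$ is the essential image of $\widetilde\F$ under $j^*$.
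\end{proof}

Hence a subquotient of a subtopos of $\E$ is a subquotient of $\E$. Also, a subquotient of $\E$ has at most as many quotient topoi as $\E$ has.

\section{Bubbles and the quotient topoi of the circle}\label{SectionCircle}

We identify a sheaf $X$ with its \'etale space, and write $X|_I$ for its part over a subset $I$ of the base. Powers $X^n$ are taken in the category of sheaves. A set is \demph{$\cc$-small} if its cardinality is at most $\cc$.

\subsection{The topology defined by a prequotient}

Let $\F$ be a prequotient of $\Sh(M)$, for any space $M$.

\begin{definition}
A subset of $X\in\F$ is \demph{$\F$-open} if it is open and belongs to $\F$ as a sheaf. Its complement is then \demph{$\F$-closed}. This applies in particular to subsets of the terminal sheaf $1=M$.
\end{definition}

The category $\F$ is closed under pullbacks, coproducts and images. So the $\F$-open sets form a topology, and every morphism between objects of $\F$ is continuous and open for these topologies.

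\begin{notation}
For a closed subset $B$ of a sheaf $X$, let $B_+$ be the pushout of $1\leftarrow X\setminus B\to X$. It is the disjoint union of a global section $\ast$ and a closed copy of $B$. If $X\in\F$ and $B$ is $\F$-closed, then $B_+\in\F$.
\end{notation}

\begin{lemma}[Splitting lemma]\label{LemmaSplitting}
If an $\F$-closed set $B\subset X$ is the disjoint union of two closed sets $B'$ and $B''$, then $B'$ is $\F$-closed.
\end{lemma}
\begin{proof}
Consider the morphism $X\to B_+$ that equals $\ast$ on $X\setminus B'$ and equals the canonical map on $X\setminus B''$. The inverse image of $\ast$ is $X\setminus B'$.
\end{proof}

\subsection{Paths and bubbles}

For the rest of this section, $\F$ is a prequotient of $\Sh(\Circ)$, where $\Circ=\R/\mathbb{Z}$. We denote arcs of the circle by real intervals. By Lemma \ref{LemmaSplitting}, every connected component of an object of $\F$ is $\F$-open.

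\begin{definition}
A \demph{path} in a sheaf $X$ is a continuous map from an interval of $\R$ to $X$ that commutes with the projections to $\Circ$. A \demph{bubble} is a quadruple $(\alpha,\alpha',\beta,\beta')$ of paths on an interval $[u,v]$ such that the set
\[
D=\{t\in[u,v]\mid \alpha(t)\neq\alpha'(t)\text{ and }\beta(t)\neq\beta'(t)\}
\]
is non-empty and contains neither $u$ nor $v$.
\end{definition}

Two paths agree on a relatively open set, so $D$ is compact. A path on a compact interval can always be prolonged slightly at both ends.

\begin{lemma}\label{LemmaBubble}
If $X\in\F$ has a bubble, then there are an arc $[u,v]\subset\Circ$, a non-empty $\F$-closed set $D\subset\Circ$ contained in $(u,v)$, and two sections of $X$ over $[u,v]$ that differ at every point of $D$.
\end{lemma}
\begin{proof}
We first find a bubble with $v-u<1$. Take any bubble and a component $[m,m']$ of its set $D$. One of the pairs $(\alpha,\alpha')$, $(\beta,\beta')$ agrees at points arbitrarily close to $m$ on the left. One of them, possibly the same, agrees at points arbitrarily close to $m'$ on the right. Translate the latter pair to the left by $k=\lfloor m'-m\rfloor$. The former pair and the translated pair both disagree at $m$. So they form a bubble on an interval slightly larger than $[m,m'-k]$, whose length can be taken less than $1$.

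For this bubble, regard the four paths as sections over an arc. The set $B=\{(x,x',y,y')\mid x\neq x',\ y\neq y'\}\subset X^4$ is $\F$-closed. The section of $B_+$ induced by the bubble equals $\ast$ at both ends of the arc, so it extends by $\ast$ to a global section. The inverse image of $B$ under this section is $D$.
\end{proof}

\subsection{Sheaves without bubbles}

Throughout this subsection, $X$ is a sheaf without bubbles. A \demph{walk} is a finite concatenation of paths on compact intervals, each traversed either to the right or to the left. Its \demph{height} at a given moment is the signed distance travelled so far, rightward being positive.

\begin{lemma}[Straightening lemma]\label{LemmaStraightening}
\leavevmode
\begin{enumerate}
\item Two paths in $X$ on $[u,v]$ that agree at $u$ and $v$ are equal.
\item If the height of a walk in $X$ stays between its initial and final values, then there is a walk along a single path with the same end points and the same final height.
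\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two distinct such paths $\alpha,\alpha'$ would give the bubble $(\alpha,\alpha',\alpha,\alpha')$.

(2) We may assume that the walk consists of legs of alternating directions and positive lengths $l_1,\dots,l_k$, and we use induction on $k$. If $k>1$, the hypothesis implies $k\geq3$, $l_1\geq l_2$ and $l_k\geq l_{k-1}$. Hence a shortest leg $\beta$ among the second to the $(k-1)$-st is no longer than its neighbours $\alpha$ and $\alpha'$. These are therefore defined on the whole domain $[u,v]$ of $\beta$. One of them agrees with $\beta$ at $u$, and the other at $v$. Since $(\alpha,\beta,\alpha',\beta)$ is not a bubble, the non-empty open sets $\{\alpha=\beta\}$ and $\{\alpha'=\beta\}$ cover $[u,v]$, so they meet. Passing from $\alpha$ to $\alpha'$ at a common point reduces the number of legs.
\end{proof}

\begin{definition}
Let $y\in X$ lie over $t$. The \demph{left germ} of $y$ is the germ, along the intervals $(t-\varepsilon,t)$, of a section through $y$. The \demph{reach} $r(y)\in(0,\infty]$ is the supremum of the lengths of paths with left end point $y$. Two distinct points of a stalk are \demph{twins} if they have the same left germ and the same reach.
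\end{definition}

\begin{lemma}\label{LemmaTwins}
Suppose that $y$ has a twin. Then a walk from $y$ whose height is never negative always has height less than $r(y)$, and is at $y$ whenever its height is $0$.
\end{lemma}
\begin{proof}
Stop the walk at any moment, and let $l$ be its maximal height so far, attained at $z$. Lemma \ref{LemmaStraightening} gives a path $\alpha$ of length $l$ from $y$ to $z$. Since $\alpha$ can be prolonged, $l<r(y)$.

Suppose that we stopped at height $0$, at a point $y''$. The same lemma gives a path $\beta$ of length $l$ from $y''$ to $z$. A twin $y'$ of $y$ has reach greater than $l$, so it is the left end of a path $\alpha'$ of length $l$. Prolong the three paths slightly to the left, so that $\alpha$ and $\alpha'$ agree at the new left end. If $y''\neq y$, then $(\alpha,\alpha',\alpha,\beta)$ is a bubble.
\end{proof}

Call an open subset $S$ of a sheaf \demph{convex} if it contains every path whose end points it contains. A path meets such an $S$ in an interval. So, for a point $y\notin S$, a short section through $y$ either misses $S$, or meets $S$ in exactly one of its two open halves. In the second case we call $y$ a \demph{left root} or a \demph{right root}, according to the half that lies in $S$. It follows that each component of the complement of $S$ is open and closed in this complement, and is connected by walks. A walk can leave a component only through a root.

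\begin{proposition}\label{PropositionNoBubble}
If $X\in\F$ has no bubble, then every point $x\in X$ has a $\cc$-small $\F$-open neighbourhood.
\end{proposition}
\begin{proof}
We may assume that $X$ is connected.

\emph{Step 1: the core.} There is a $\cc$-small convex open set $S\ni x$ with the following property and its mirror image: if the left germ of $y\in X$ lies in $S$, then some point of $S$ has the same left germ and the same reach as $y$.

Indeed, by Lemma \ref{LemmaStraightening}(1), at most $\cc$ paths have both end points in a given $\cc$-small open set. By the same lemma, a path on an open interval is determined by its values at rational points, so at most $\cc$ left or right germs lie in that set. There are $\cc$ possible reaches. Hence the requirements arising from one $\cc$-small open set are met in a larger $\cc$-small open set. Iterate this $\omega_1$ times and let $S$ be the union. Every path in $S$ lies in some stage of the iteration, so $S$ is as required. We will show that $S$ is $\F$-open.

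\emph{Step 2: the branches.} Let $\Gamma$ be a component of $X\setminus S$. As $X$ is connected, $\Gamma$ contains a root $y$. By symmetry we assume that $y$ is a left root. It has a twin $y'\in S$. Put $r=r(y)$.

A walk in $\Gamma$ from $y$ never has negative height. Otherwise, by Lemma \ref{LemmaTwins}, it would first become negative by moving left from $y$, into $S$. It follows that two walks in $\Gamma$ from $y$ to the same point have the same final height, as one sees by following either by the reverse of the other. The height therefore defines a continuous function
\[
h\colon\Gamma\to[0,r),\qquad h^{-1}(0)=\{y\}.
\]
The point $y$ is the only root in $\Gamma$. To see this, let $z\neq y$ be another, so that $h(z)>0$. If $z$ is a left root, a walk from $z$ to $y$ reaches negative height, which we have just excluded. If $z$ is a right root, the mirror image of the argument above shows $h\leq h(z)$ on $\Gamma$. Lemma \ref{LemmaStraightening} then gives a path from $y$ to $z$. Its prolongation has both end points in $S$, contradicting convexity.

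Regard $(-1,r)$ as an \'etale space over $\Circ$, translated so that $0$ lies over the same point as $y$. Its closed subset $[0,r)$ defines a sheaf $E_\Gamma=[0,r)_+$. Since $y$ is the only root in $\Gamma$, the function $h$ extends by $\ast$ to a morphism $X\to E_\Gamma$.

\emph{Step 3: $E_\Gamma$ belongs to $\F$.} The diagonal $\Delta\subset X^2$ is $\F$-open, and it is convex by Lemma \ref{LemmaStraightening}(1). Let $\Gamma'$ be the component of $X^2\setminus\Delta$ that contains the left root $(y,y')$. It is $\F$-closed by Lemma \ref{LemmaSplitting}.

Apply Lemma \ref{LemmaTwins} to both coordinates of a walk in $\Gamma'$ from $(y,y')$. As in Step 2, its height is never negative, and is $0$ only at $(y,y')$. In particular, its first coordinate never leaves $\Gamma$. Thus $h'(z,z')=h(z)$ defines a continuous function $h'\colon\Gamma'\to[0,r)$ that vanishes only at $(y,y')$.

We claim that $(y,y')$ is the only root in $\Gamma'$. Let $(z,z')$ be another. Then $h(z)>0$, so $z$ is an interior point of the closed set $\Gamma$. Sections through $z$ and $z'$ agree at arbitrarily near points, hence $z'\in\Gamma$ and $h(z')=h(z)$. Follow a walk in $\Gamma'$ from $(z,z')$ to $(y,y')$ until $h'$ first vanishes. Up to that moment both coordinates stay in $\Gamma$ with equal values of $h$. So the walk arrives at $(y,y)\in\Delta$, a contradiction.

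Consequently $h'$ extends by $\ast$ to a morphism $\Gamma'_+\to E_\Gamma$. This morphism is surjective. Indeed, for $l<r$ there are paths of length $l$ with left end points $y$ and $y'$. Their prolongations agree on the left, so by Lemma \ref{LemmaStraightening}(1) the paths themselves never meet.

Let $R\subset(\Gamma'_+)^2$ be the kernel pair of this morphism. The complement of the section $(\ast,\ast)$ is $\F$-closed. It is the disjoint union of the closed set $\{(w,w')\mid w,w'\in\Gamma',\ h'(w)=h'(w')\}$ and the complement of $R$. Lemma \ref{LemmaSplitting} gives $R\in\F$, and therefore $E_\Gamma\cong\Gamma'_+/R$ belongs to $\F$.

\emph{Step 4: conclusion.} Let $E\in\F$ be the colimit obtained by gluing all the $E_\Gamma$ along their sections $\ast$. Each point of $X$ has a neighbourhood that meets at most one $\Gamma$. So the morphisms of Step 2 combine to a morphism $X\to E$, and the inverse image of $\ast$ is $S$.
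\end{proof}

\subsection{Arbitrary sheaves}

\begin{proposition}\label{PropositionSmallPiece}
Let $B$ be a non-empty $\F$-closed subset of $X\in\F$. Then there is an $\F$-open set $V\subset X$ such that $B\cap V$ is non-empty and $\cc$-small.
\end{proposition}
\begin{proof}
Since $\F$-open sets pull back along $X\to B_+$, we may assume $X=B_+$. Suppose that there is no such $V$. This has two consequences.
\begin{itemize}
\item[(a)] A section of $X$ over an $\F$-open subset of $\Circ$ never meets $B$, because its image is $\cc$-small and $\F$-open.
\item[(b)] If $V$ is $\F$-open and $B'=B\cap V$ is non-empty, then the sheaf $B'_+\in\F$ formed from $V$ has a bubble, by Proposition \ref{PropositionNoBubble}. By Lemma \ref{LemmaBubble}, the projection of $B'$ contains a non-empty $\F$-closed subset of $\Circ$.
\end{itemize}
In particular $X$ has a bubble. Take $D\subset(u,v)$ as in Lemma \ref{LemmaBubble}. One of the two sections, say $\gamma$, lies in $B$ at $\min D$. If $\gamma$ took the value $\ast$ on both sides of $\min D$, a part of it would extend by $\ast$ to a global section that violates (a). So $\gamma$ maps $[u,\min D]$ or $[\max D,v]$ into $B$. After reflecting the circle if necessary, we may assume that $\gamma([u,m])\subset B$, where $m=\min D$.

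Let $(d,m)$ be the component of $\Circ\setminus D$ that contains $[u,m)$. It is $\F$-open. Let $\mathcal{D}$ be the set of non-empty $\F$-closed subsets of $\Circ$ contained in $(d,m)$. Applying (b) to $B|_{(d,m)}$ shows that $\mathcal{D}\neq\emptyset$. For $D'\in\mathcal{D}$, the arc $(\max D',m)$ is $\F$-open, being a component of $\Circ\setminus(D\cup D')$. So (a) gives $\max D'<u$, and (b) gives $D''\in\mathcal{D}$ with $\max D'<\min D''$. Hence the supremum
\[
a=\sup\{\max D'\mid D'\in\mathcal{D}\}\leq u
\]
is not attained, and there are $D_1,D_2,\ldots\in\mathcal{D}$ with $\max D_j<\min D_{j+1}$ and $\min D_j\to a$.

The arcs $(\max D_j,\min D_k)$ for $j<k$ are $\F$-open, and so are their unions $(\max D_j,a)$. By (a), every section of $X$ defined near $a$ equals $\ast$ on some interval $(a-\varepsilon,a)$. Therefore the non-empty set $B|_{[a,m)}$ is both open and closed in $B|_{(d,m)}$. By Lemma \ref{LemmaSplitting}, applied in $X|_{(d,m)}$, it is the intersection of $B$ with an $\F$-open set. Now (b) gives a member of $\mathcal{D}$ contained in $[a,m)$. This is impossible, since the supremum $a$ is not attained.
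\end{proof}

\begin{theorem}\label{TheoremCircle}
Every prequotient $\F$ of $\Sh(\Circ)$ is generated under colimits by its $\cc$-small objects. Hence it is a quotient topos, and $\Sh(\Circ)$ has at most $2^{2^{\cc}}$ quotient topoi.
\end{theorem}
\begin{proof}
For $X\in\F$, let $B$ be the $\F$-closed set of points that have no $\cc$-small $\F$-open neighbourhood. Suppose $B\neq\emptyset$, and take $V$ as in Proposition \ref{PropositionSmallPiece}. Choose a $\cc$-small open set $W$ with $B\cap V\subset W\subset V$. By the definition of $B$, there is a $\cc$-small $\F$-open set $V'$ with $W\setminus B\subset V'\subset V\setminus B$. In the sheaf $V$, the $\F$-closed set $V\setminus V'$ is the disjoint union of the closed sets $B\cap V$ and $V\setminus(V'\cup W)$. By Lemma \ref{LemmaSplitting}, the $\cc$-small set $V'\cup W$ is $\F$-open. It meets $B$, a contradiction.

So $X$ is the directed union of its $\cc$-small $\F$-open subsets. A $\cc$-small sheaf is obtained by gluing at most $\cc$ arcs along open subsets. There are thus at most $2^{\cc}$ of them up to isomorphism, and $\F$ is determined by those that it contains.
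\end{proof}

\section{Rigidity of a sheaf of free \texorpdfstring{$H$}{H}-sets}\label{SectionRigidity}

In Sections \ref{SectionRigidity}--\ref{SectionSheaves}, we fix a monoid $H$.

\begin{notation}\label{NotationFree}
\leavevmode
\begin{itemize}
\item $HS=H\times S$ is the free left $H$-set with basis $S\subset HS$, and $[n]=\{0,\dots,n-1\}$.
\item $\AH$ is the topos of covariant $\Set$-valued functors on the category of the $H$-sets $H[n]$, $n\geq1$. For trivial $H$, it is the classifying topos of inhabited objects used in \cite{KH24}.
\item We extend $G\in\AH$ to all non-empty free $H$-sets by left Kan extension. Thus $G(HS)$ is the directed colimit of the $G(HS')$ over the non-empty finite sets $S'\subset S$. For an $H$-map $e$, we write $e_*$ for $G(e)$.
\item Let $\xi\in G(H([n]\sqcup Y))$, let $e\colon HY\to HT$ be an $H$-map, and let $s\in(HT)^n$. Then $\xi(s;e)\in G(HT)$ is the image of $\xi$ under the $H$-map given by $s$ on $[n]$ and by $e$ on $Y$. We write $\xi(s)$ if $e$ is an inclusion or $Y=\emptyset$.
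\end{itemize}
\end{notation}

One can think of $\xi$ as a term in $n$ variables with finitely many parameters from $Y$. The next lemma will be used to remove parameters. For trivial $H$ it goes back to Trnkov\'a \cite{Trn69}; see also the comparison lemma in \cite[Section 3]{KH24}.

\begin{lemma}\label{LemmaSupport}
An injection $S'\to S$ of non-empty sets induces an injection $G(HS')\to G(HS)$. If $S',S''\subset S$ and $S'\cap S''\neq\emptyset$, then $G(HS')\cap G(HS'')=G(H(S'\cap S''))$.
\end{lemma}
\begin{proof}
An injection of non-empty sets has a retraction. For the second statement, let $\rho\colon S\to S$ fix $S'$ and send all other points into $S'\cap S''$. The induced map fixes $G(HS')$ and sends $G(HS'')$ into $G(H(S'\cap S''))$.
\end{proof}

Let $X$ be a sheaf of $H$-sets on a space $Z$ whose stalks are non-empty and free. For $G\in\AH$, define the sheaf of sets
\[
GX=\int^{H[n]}X^n\times G(H[n]).
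\]
Its stalk at $z$ is $G(X_z)$. The construction is functorial in $X$, commutes with restriction to subspaces, and sends constant sheaves to constant sheaves. Each $\xi\in G(H[n])$ defines a morphism $\xi(-)\colon X^n\to GX$.

\begin{definition}
Such a sheaf $X$ is \demph{$H$-rigid} if some stalk has an infinite basis and, for all $n\geq1$ and $G\in\AH$, every morphism of sheaves of sets $X^n\to GX$ is of the form $\xi(-)$ with $\xi\in G(H[n])$.
\end{definition}

\begin{proposition}\label{PropositionRigidQuotient}
If $Z$ carries an $H$-rigid sheaf $X$, then $\AH$ is equivalent to a quotient topos of $\Sh(Z)$, and $\PSh(H)$ is a subquotient of $\Sh(Z)$.
\end{proposition}
\begin{proof}
On each stalk, the functor $G\mapsto GX$ is a directed colimit of evaluation functors. So it preserves finite limits and colimits. It sends the functor represented by $H[n]$ to $X^n$. Since every object of $\AH$ is a colimit of representables, it is fully faithful as soon as the maps $G(H[n])\to\mathrm{Hom}(X^n,GX)$ are bijective. They are surjective by assumption. They are injective by Lemma \ref{LemmaSupport}, as one sees by evaluating at $n$ distinct basis elements of a stalk. Finally, the endomorphism monoid of $H[1]$ is $H^{\mathrm{op}}$, so $\PSh(H)$ is a subtopos of $\AH$.
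\end{proof}

\section{Generic sets of sequences}\label{SectionGeneric}

In both of our constructions, the germ of a section at a special point is recorded by its values along a sequence converging to that point. This section chooses the sequences of values that will be allowed.

\begin{setting}\label{SettingSequences}
We fix the following data.
\begin{itemize}
\item An infinite cardinal $\kappa\geq\#H$ with $\kappa^{\aleph_0}=2^\kappa$, for example a large strong limit cardinal of cofinality $\omega$. We put $\mu=2^\kappa$ and choose an injection $c\colon\kappa^{<\omega}\to\kappa$.
\item Non-principal ultrafilters $\U_0$ and $\U_1$ on $\N$ that contain the set of even numbers and the set of odd numbers, respectively.
\item Sets $T_i$ of cardinality $\kappa$ for $i\in\N$, and a set $P\subset\prod_i HT_i$ with two properties.
\begin{itemize}
\item[(P1)] For $y\in P$, the set $\{i\mid y_i\in T_i\}$ belongs to $\U_0$ and to $\U_1$.
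\item[(P2)] For $y,y'\in P$, the sequence with the even terms of $y$ and the odd terms of $y'$ belongs to $P$.
\end{itemize}
\end{itemize}
Let $e_i\colon HP\to HT_i$ be the $H$-map that sends $y\in P$ to $y_i$. We apply it to tuples entrywise, and sometimes identify a tuple with the set of its entries.
\end{setting}

\begin{definition}
Two sequences $y,y'\in P$ are \demph{apart} if $\{i\mid y_i\neq y'_i\}$ belongs to $\U_0$ and to $\U_1$. A subset of $P$ is \demph{separated} if its elements are pairwise apart. A tuple in $P^n$ is \demph{generic over} $N\subset P$ if its entries are pairwise apart, and are apart from all elements of $N$.
\end{definition}

If $W$ is finite and separated, then $e_i$ maps $W$ injectively into $T_i$ for almost all $i$, with respect to either ultrafilter. So Lemma \ref{LemmaSupport} gives the following.

\begin{lemma}\label{LemmaSeparation}
Let $Y\neq\emptyset$ be separated and $\eta,\eta'\in G(HY)$. If $e_{i*}\eta=e_{i*}\eta'$ for $\U_0$-almost all $i$, then $\eta=\eta'$.
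\end{lemma}

\begin{proposition}\label{PropositionGeneric}
Every non-empty separated set $Y_0\subset P$ of cardinality at most $\kappa$ is contained in a separated set $Y\subset P$ with the following property. Let $n\geq1$ and $G\in\AH$, and let
\[
f\colon Y^n\to G(HY),\qquad f_i\colon (HT_i)^n\to G(HT_i)\quad(i\in\N)
\]
be functions such that each $y\in Y^n$ satisfies $e_{i*}f(y)=f_i(e_iy)$ for all large $i$. Then there are $\xi\in G(H([n]\sqcup Y))$ and $N\subset P$ with $\#N<\mu$ such that each $y\in P^n$ generic over $N$ satisfies
\[
f_i(e_iy)=\xi(e_iy;e_i)\quad\text{for all large }i.
\]
\end{proposition}
\begin{proof}
A \emph{test} is a triple $(n,G,(f_i)_i)$, where the $f_i\colon(HT_i)^n\to G(HT_i)$ are arbitrary functions and every $G(H[m])$ is a subset of $\kappa$. There are at most $\mu$ tests, and we list them in a sequence of length $\mu$. Relative to a test, say that $\eta\in G(HP)$ \emph{fits} $y\in P^n$ if $e_{i*}\eta=f_i(e_iy)$ for all large $i$.

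We construct increasing chains of sets $Y_\alpha\subset N_\alpha\subset P$ for $\alpha<\mu$, with $Y_\alpha$ separated. We start with $N_0=Y_0$ and take unions at limit stages. At stage $\alpha$, consider the $\alpha$-th test.
\begin{itemize}
\item \emph{Case 1: some tuple $y$ generic over $N_\alpha$ is fitted by no element of $G(H(Y_\alpha\cup y))$.} Choose such a $y$ and put $Y_{\alpha+1}=Y_\alpha\cup y$. If some element of $G(HP)$ fits $y$, choose one, $\eta$, and a finite set $Y'\supset y$ with $\eta\in G(HY')$. If not, let $Y'=y$. Put $N_{\alpha+1}=N_\alpha\cup Y'$.
\item \emph{Case 2: there is no such tuple.} Put $Y_{\alpha+1}=Y_\alpha$ and $N_{\alpha+1}=N_\alpha$.
\end{itemize}
We have $\#N_\alpha\leq\kappa+\#\alpha<\mu$. Let $Y=\bigcup_\alpha Y_\alpha$.

Take $G$, $f$ and $f_i$ as in the statement. There is a subfunctor $G'\subset G$ of size at most $\kappa$ such that each $f_i$ takes values in $G'(HT_i)$. Then $f$ takes values in $G'(HY)$. Indeed, if $f(y)\in G(HW)$ with $W\subset Y$ finite, choose a large $i$ such that $e_i$ injects $W$ into $T_i$, and apply a retraction $HT_i\to HW$ to $e_{i*}f(y)=f_i(e_iy)$. So we may assume that $(n,G,(f_i)_i)$ is a test, say the $\alpha$-th.

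Suppose that Case 1 occurred at stage $\alpha$, with the tuple $y$. Since $f(y)$ fits $y$, an element $\eta\in G(HY')$ was chosen. Take a finite set $W$ with $y\subset W\subset Y$ and $f(y)\in G(HW)$, and let $W_0=W\cap Y_{\alpha+1}$. The elements of $W\setminus W_0$ were added later, so they are apart from those of $Y'$. Hence there is an $i$ such that $e_i$ maps $W\cup Y'$ into $T_i$, is injective on $W$, and satisfies
\[
\emptyset\neq e_i(W)\cap e_i(Y')\subset e_i(W_0),\qquad e_{i*}f(y)=e_{i*}\eta.
\]
By Lemma \ref{LemmaSupport}, $f(y)\in G(HW_0)$. This contradicts the choice of $y$.

So Case 2 occurred. Put $N=N_\alpha$. For each $y$ generic over $N$, choose $\xi_y\in G(H([n]\sqcup Y_\alpha))$ such that $f_i(e_iy)=\xi_y(e_iy;e_i)$ for all large $i$. It remains to show that $\xi_y$ does not depend on $y$. Suppose first that the generic tuples $y$ and $y'$ have the same even terms. Let $W\subset Y_\alpha$ be a finite set containing the parameters of $\xi_y$ and $\xi_{y'}$. For $\U_0$-almost all $i$, the tuple $e_iy=e_iy'$ and the map $e_i$ define an injection $[n]\sqcup W\to T_i$, under which $\xi_y$ and $\xi_{y'}$ have the same image. Thus $\xi_y=\xi_{y'}$. Using $\U_1$, we reach the same conclusion if $y$ and $y'$ have the same odd terms. For arbitrary generic $y$ and $y'$, the tuple $y''$ with the even terms of $y$ and the odd terms of $y'$ is again generic over $N$. Therefore $\xi_y=\xi_{y''}=\xi_{y'}$.
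\end{proof}

\section{Construction of rigid sheaves}\label{SectionSheaves}

\subsection{The tripod}

A \demph{tripod} is a space obtained by gluing three copies of $[0,1]$ at $0$. Let $Z$ be a tripod with one end point removed. It has a centre $o$, two legs $L_0,L_1\cong[0,1]$, and a leg $L_2\cong[0,1)$. The first two legs will carry the even and the odd terms of our sequences, and the third will remove parameters.

\begin{proposition}\label{PropositionTripod}
The space $Z$ carries an $H$-rigid sheaf.
\end{proposition}
\begin{proof}
\emph{The sequences.} Let $T_0=T_1=\kappa$ and $T_{i+2}=HT_i\times\kappa$. Let $\rho\colon HT_{i+2}\to HT_i$ be the $H$-map that extends the first projection. Let $P$ consist of the sequences $y$ with $\rho(y_{i+2})=y_i$ for all $i$ and $y_i\in T_i$ for all large $i$. Conditions (P1) and (P2) hold, and $\rho e_{i+2}=e_i$.

Given $s\in HT_i$ and $x\in\kappa^{\N}$, there is $y\in P$ such that $y_i=s$ and, for all large $j$, the second coordinate of $y_j\in T_j$ is $c(x_0,\dots,x_{j})$. Sequences obtained from distinct $x$ are apart, and a given element of $P$ fails to be apart from such sequences for at most two $x$. There are $\mu$ choices of $x$, so we obtain:
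\begin{equation}\label{EqExistence}
\text{if $\#N<\mu$, then every $s\in(HT_i)^n$ equals $e_iy$ for some $y$ generic over $N$.}
\end{equation}
We also obtain a separated set $Y_0$ of size $\kappa$ with $e_i(Y_0)=HT_i$ for all $i$. Take $Y\supset Y_0$ as in Proposition \ref{PropositionGeneric}.

\emph{The sheaf.} Choose a function $\ell\colon Y\to\{1,2,\dots\}$ all of whose fibres are infinite. For $z\in L_2$, put $Y_z=\{y\in Y\mid z<1-2^{-\ell(y)}\}$. Let $z_i$ be the point $2^{-\lfloor i/2\rfloor}$ of the leg $L_{i\bmod 2}$. Start from the subsheaf of the constant sheaf $HY$ whose stalk is $HY$ on $L_0\cup L_1$ and $HY_z$ at $z\in L_2$. Identify $u,u'\in HY$ over $(z_{i+2},z_i]$ whenever $e_iu=e_iu'$. This relation is open, because $\rho e_{i+2}=e_i$. The quotient $X$ is a sheaf of $H$-sets with stalks
\[
X_o=HY,\qquad X_z=HT_i\quad(z\in(z_{i+2},z_i]),\qquad X_z=HY_z\quad(z\in L_2).
\]
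For $z\in(z_{i+2},z_i]$, the map $e_i$ induces a morphism from $X|_{[o,z]}$ to the constant sheaf $HT_i$, which is the identity at $z$. For $z\in L_2$, the sheaf $X|_{[o,z]}$ lies in the constant sheaf $HY$. Applying $G$, we see that a section $g$ of $GX$ over $[o,z]$ satisfies, in the two cases respectively,
\begin{equation}\label{EqTransport}
g(z)=e_{i*}g(o)\qquad\text{or}\qquad g(z)=g(o).
\end{equation}

\emph{Rigidity.} Let $f\colon X^n\to GX$ be a morphism, with stalks $f_o$ at $o$ and $f_i$ at $z_i$. By \eqref{EqTransport}, we have $f_i(e_iu)=e_{i*}f_o(u)$ for all $i$ and all $u\in(HY)^n$. Since $e_{i+2}$ is surjective on $HY$, this implies $\rho_*f_{i+2}=f_i\rho$. Let $\xi$ and $N$ be given by Proposition \ref{PropositionGeneric}.

For $s\in(HT_i)^n$, choose $y$ as in \eqref{EqExistence}. For a large $j$ of the same parity as $i$, we have $f_j(e_jy)=\xi(e_jy;e_j)$. Applying $\rho_*$ repeatedly gives $f_i(s)=\xi(s;e_i)$. Hence $e_{i*}f_o(u)=e_{i*}\xi(u)$ for all $i$ and $u$, and Lemma \ref{LemmaSeparation} gives $f_o(u)=\xi(u)$.

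Let $W\subset Y$ be a finite set with $\xi\in G(H([n]\sqcup W))$. Choose $z\in L_2$ with $Y_z\cap W=\emptyset$, and a tuple $u$ of $n$ distinct elements of $Y_z$. By \eqref{EqTransport} and Lemma \ref{LemmaSupport},
\[
\xi(u)=f_z(u)\in G(H(u\cup W))\cap G(HY_z)=G(Hu).
\]
So $\xi\in G(H[n])$. The morphisms $f$ and $\xi(-)$ agree at $o$. Every point of $X^n$ lies on a section over some $[o,z]$, so by \eqref{EqTransport} they agree everywhere.
\end{proof}

\subsection{Spaces that are not locally connected}

In this subsection, $M$ is a connected, locally compact metric space that is not locally connected. Being connected, locally compact and metrizable, $M$ is separable. The following lemma is a variant of the classical facts on continua of convergence (see \cite[\S49]{Kur68}).

\begin{lemma}\label{LemmaConvergence}
There are a compact set $K\subset M$ with interior $O$, and pairwise disjoint non-empty clopen subsets $C_i$ of $K$ converging in the Hausdorff metric to a set $\Lambda$, such that:
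\begin{enumerate}
\item every component of $K$ meets $K\setminus O$;
\item the set $A=\Lambda\cap O$ is uncountable, and contains a point $b$ for which $M\setminus\{b\}$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Some component of an open subset of $M$ is not open. So there is a point $p$ with a compact neighbourhood $K\neq M$ in which the component of $p$ is not a neighbourhood of $p$. Recall that each component of $K$ is an intersection of clopen subsets of $K$. If a component were contained in $O$, then so would be one of these clopen subsets, which would be clopen in $M$. This proves (1).

Choose points $p_i\to p$ of $K$ outside the component of $p$. Each $p_i$ lies in a clopen subset of $K$ that misses $p$, and hence contains only finitely many $p_j$. After passing to a subsequence and taking differences, we obtain pairwise disjoint clopen sets $C_i\ni p_i$. Let $K_i\subset C_i$ be the component of $p_i$. After passing to a further subsequence, $C_i\to\Lambda$ and $K_i\to\Lambda_0\subset\Lambda$. Note that $\Lambda$ is disjoint from every $C_i$. The set $\Lambda_0$ is connected, contains $p$, and meets $K\setminus O$. So $\Lambda_0\cap O$ is uncountable.

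It remains to show that only countably many points $b\in\Lambda_0$ disconnect $M$. For such a point, split $M\setminus\{b\}$ into disjoint non-empty open sets $U_b$ and $V_b$, named so that $U_b$ contains infinitely many $K_i$. Then $\Lambda_0\subset U_b\cup\{b\}$. Let $b'$ be another such point. The connected set $V_b\cup\{b\}$ misses $b'$ and meets $U_{b'}$, so it lies in $U_{b'}$. Thus the sets $V_b$ are pairwise disjoint, and separability completes the proof.
\end{proof}

\begin{proposition}\label{PropositionNonLocallyConnected}
The space $M$ carries an $H$-rigid sheaf.
\end{proposition}
\begin{proof}
\emph{The sequences.} Let $T_i=\kappa$, and let $P$ consist of all sequences in $H\kappa$ that satisfy (P1). We identify $\kappa$ with a set of constant sequences, so that every $e_i$ is the identity on $H\kappa$. Let $Y_0$ consist of $\kappa$ and of $\aleph_0$ injective sequences in $\kappa$ with disjoint ranges. Take $Y\supset Y_0$ as in Proposition \ref{PropositionGeneric}. The set $Y^*=Y\setminus\kappa$ is infinite.

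\emph{The sheaf.} We use the notation of Lemma \ref{LemmaConvergence}. Let $\nu\colon O\setminus A\to\N$ take the value $i$ on $C_i\cap O$, and the value $0$ outside all the $C_i$. It is locally constant, since the family $(C_i)$ is locally finite away from $\Lambda$. Let $X^+$ be the pushout of sheaves of $H$-sets
\[
H\kappa\times M\longleftarrow HY^*\times(O\setminus A)\longrightarrow HY^*\times O,
\]
where the left map is $(u,z)\mapsto(e_{\nu(z)}u,z)$. Its stalk is $HY$ on $A$ and $H\kappa$ elsewhere. Let $X\subset X^+$ be the complement of the closed set $H\kappa\times\{b\}$. Then $X_b=HY^*$, and $GX\subset GX^+$ by Lemma \ref{LemmaSupport}.

For each $a\in A$, choose points $z_i(a)\in C_i$ that converge to $a$. An element $u\in HY$ defines a section of $X^+$ over $O$, with value $u$ on $A$ and $e_iu$ on $C_i\cap O$. Consequently, every section $g$ of $GX^+$ defined near $a$ satisfies
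\begin{equation}\label{EqLimit}
g(z_i(a))=e_{i*}g(a)\quad\text{for all large }i.
\end{equation}

\emph{Sections over $M\setminus\{b\}$.} The constant sheaf $G(H\kappa)$ is a subsheaf of $GX^+$, and the two agree outside $A$. We claim that every section $g$ of $GX^+$ over $M\setminus\{b\}$ lies in this subsheaf, and so is constant.

Let $a\in A\setminus\{b\}$. The component of $z_i(a)$ in $K$ lies in $C_i$, so it misses $A$ and $g$ is constant on it. It contains a point $q_i\in K\setminus O$. Let $q\in K\setminus O$ be the $\U_0$-limit of the $q_i$. As $q\notin A$, the section $g$ has a constant value $\eta\in G(H\kappa)$ near $q$. For $\U_0$-almost all $i$, we get
\[
e_{i*}g(a)=g(z_i(a))=g(q_i)=\eta=e_{i*}\eta.
\]
Lemma \ref{LemmaSeparation} gives $g(a)=\eta$, which proves the claim.

\emph{Rigidity.} Let $f\colon X^n\to GX$ be a morphism. By the claim, there is a function $\varphi\colon(H\kappa)^n\to G(H\kappa)$ with $f_z(t)=\varphi(t)$ for all $z\neq b$ and $t\in(H\kappa)^n$. By \eqref{EqLimit}, all $a\in A$ and $u\in X_a^n$ satisfy
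\begin{equation}\label{EqPhi}
e_{i*}f_a(u)=\varphi(e_iu)\quad\text{for all large }i.
\end{equation}
Apply Proposition \ref{PropositionGeneric} to $f_a$ for some $a\in A\setminus\{b\}$, with $f_i=\varphi$. We obtain $\xi$ and $N$.

Fix $t\in(H\kappa)^n$, and suppose that $\varphi(t)\neq\xi(t;e_i)$ for all $i$ in an infinite set $I$. By splitting $I$ into three infinite parts, we may assume that it belongs to neither ultrafilter. The $\mu$ sequences $(c(x_0,\dots,x_i))_i$ for $x\in\kappa^\N$ are pairwise eventually different, so $n$ of them form a tuple generic over $N$. Replace the $i$-th term of this tuple by $t$ for every $i\in I$. The new tuple is still in $P^n$ and generic over $N$, which contradicts the choice of $\xi$. Hence $e_{i*}\varphi(t)=e_{i*}\xi(t)$ for all large $i$, and Lemma \ref{LemmaSeparation} gives $\varphi(t)=\xi(t)$.

Let $W\subset Y$ be a finite set with $\xi\in G(H([n]\sqcup W))$. For a tuple $t$ of distinct elements of $\kappa\setminus W$, we have $\xi(t)=\varphi(t)\in G(H\kappa)$. By Lemma \ref{LemmaSupport}, we may therefore assume $W\subset\kappa$. Now $\varphi(e_iu)=e_{i*}\xi(u)$ for every $u\in(HY)^n$. So \eqref{EqPhi} and Lemma \ref{LemmaSeparation} give $f_a(u)=\xi(u)$ for all $a\in A$ and $u\in X_a^n$. Finally, take $a=b$ and a tuple $u$ of distinct elements of $Y^*$. Then
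\[
\xi(u)=f_b(u)\in G(H(u\cup W))\cap G(HY^*)=G(Hu).
\]
So $\xi\in G(H[n])$, and $f=\xi(-)$ on every stalk.
\end{proof}

\section{Spaces with set many quotient topoi}

\begin{fact}\label{FactTopology}
We use three classical results. For the first two, see \cite[\S50]{Kur68}.
\begin{enumerate}
\item In a path connected Hausdorff space, any two distinct points are joined by an arc.
\item A locally connected, completely metrizable space is locally path connected. In particular, this holds for locally connected, locally compact, metrizable spaces.
\item A connected paracompact Hausdorff $1$-manifold, possibly with boundary, is homeomorphic to $[0,1]$, $[0,1)$, $(0,1)$ or $\Circ$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{LemmaNoTripod}
A connected, locally path connected, paracompact Hausdorff space that contains no tripod is a point, $[0,1]$, $[0,1)$, $(0,1)$ or $\Circ$.
\end{lemma}
\begin{proof}
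Suppose that the space is not a point. Then each point $p$ lies on an arc $J$. If possible, choose $J$ so that $p$ is not an end point. Let $V$ be a path connected neighbourhood of $p$ that contains no end point of $J$ other than $p$. Suppose that $q\in V\setminus J$, and follow an arc in $V$ from $q$ to $p$ until it first meets $J$. If it does so at an inner point of $J$, we obtain a tripod. If it does so at the end point $p$, we contradict the choice of $J$. So $J$ is a neighbourhood of $p$, and the space is a $1$-manifold, possibly with boundary.
\end{proof}

\begin{theorem}\label{MainTheorem}
For a connected, locally compact, metrizable space $M$, the following conditions are equivalent.
\begin{enumerate}
\item $M$ is homeomorphic to a point, $[0,1]$, $[0,1)$, $(0,1)$ or $\Circ$.
\item $\Sh(M)$ has at most $2^{2^{\cc}}$ quotient topoi.
\item $\Sh(M)$ has only a set of quotient topoi.
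\item The quotient topoi of $\Sh(M)$ fall into a set of equivalence classes as abstract categories.
\item For some monoid $H$, the topos $\PSh(H)$ is not a subquotient of $\Sh(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The five spaces in (1) embed in the circle, so (1) implies (2) by Theorem \ref{TheoremCircle} and Lemma \ref{LemmaSubtopos}. Clearly (2) implies (3), and (3) implies (4). A topos has only a set of subtopoi, and non-isomorphic groups have non-equivalent topoi of actions. So (4) implies (5).

Suppose that (1) fails, and let $H$ be any monoid. If $M$ is not locally connected, it carries an $H$-rigid sheaf by Proposition \ref{PropositionNonLocallyConnected}. If $M$ is locally connected, it contains a tripod by Fact \ref{FactTopology} and Lemma \ref{LemmaNoTripod}. Then a subspace of $M$ carries an $H$-rigid sheaf by Proposition \ref{PropositionTripod}. In both cases, Proposition \ref{PropositionRigidQuotient} and Lemma \ref{LemmaSubtopos} show that $\PSh(H)$ is a subquotient of $\Sh(M)$. So (5) fails.
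\end{proof}

The proof does not use the main theorem of \cite{KH24}. Combining the two results shows that, for these spaces, their example is the only obstruction to smallness.

\begin{corollary}
Let $M$ be connected, locally compact and metrizable. Then $\Sh(M)$ has proper class many quotient topoi if and only if $\PSh(H_\omega)$ is a subquotient of $\Sh(M)$.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{MainTheorem}. It is sufficient by Lemma \ref{LemmaSubtopos}, since $\PSh(H_\omega)$ has proper class many quotient topoi \cite[Section 6]{KH24}.
\end{proof}

\begin{corollary}\label{CorollaryCW}
Let $M$ be a locally path connected, paracompact Hausdorff space, for example a CW complex. Then $\Sh(M)$ has only a set of quotient topoi if and only if every component of $M$ is a point, an interval or a circle.
\end{corollary}
\begin{proof}
Any other component contains a tripod by Lemma \ref{LemmaNoTripod}. In that case Theorem \ref{MainTheorem} and Lemma \ref{LemmaSubtopos} give proper class many quotient topoi. Conversely, let $\F$ be a quotient topos of $\Sh(M)$. The components of $M$ are clopen, hence $\F$-open by Lemma \ref{LemmaSplitting}. So $\F$ restricts to a quotient topos on each component, and is determined by these restrictions. If every component is a point, an interval or a circle, Theorem \ref{MainTheorem} leaves only a set of possibilities.
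\end{proof}

\begin{example}
The topos $\Sh(\R^n)$ has only a set of quotient topoi exactly when $n\leq1$. The closed topologist's sine curve, the dyadic solenoid and the pseudo-arc are not locally connected. By Propositions \ref{PropositionNonLocallyConnected} and \ref{PropositionRigidQuotient}, the sheaf topos of each of them admits a connected geometric morphism to $\AH$ for every monoid $H$.
\end{example}

\begin{remark}
By Lemma \ref{LemmaSubtopos}, any topological space that contains a metrizable continuum other than a point, an arc or a circle has proper class many quotient topoi. We do not obtain a criterion for all disconnected spaces. For instance, the results above do not decide the case of the product of the Cantor set with $[0,1]$.
\end{remark}

\end{document}
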